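# The stretch of block-local pseudorandom generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generator is $k$-block-local if its seed consists of $n$ symbols from an alphabet of size $q$ and every output bit reads at most $k$ of them. Such generators were proposed as a basis for program obfuscation, and their possible stretch is closely tied to refuting constraint satisfaction problems over large alphabets. We study how the stretch depends on $q$ and on the running time of an attack, allowing an arbitrary hypergraph and a different predicate for each output. For even $k$, we break every generator with $C\ell(qn/\ell)^{k/2}\log(qn)$ outputs in time $(qn)^{O(\ell)}$. For odd $k$, we obtain the same bound when $q^k\log^2(qn)\le n/\ell$, and a weaker bound for larger alphabets. A lower bound for low-degree polynomials matches these results up to logarithmic factors. The analysis rests on a weighted matrix Khintchine inequality, which for odd $k$ is applied to a whitened Gram form with its diagonal removed.

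## 1 Introduction

### 1.1 Background

A local pseudorandom generator computes each output bit from a bounded number of seed bits [8]. Lin and Tessaro [17] replaced the seed bits by blocks and showed that the resulting generators can be used to construct indistinguishability obfuscation. A *$k$-block-local generator* is a map $G\colon[q]^n\to\{\pm1\}^m$ of the form
$$G_e(x)=f_e\bigl(x_{i_1(e)},\dots,x_{i_k(e)}\bigr),\qquad e=1,\dots,m .$$
Here $k$ is a constant, but $q$ may be polynomial in $n$. The exponent of $q$ in an attack therefore matters as much as the exponent of $n$.

The basic problem is to find the largest $m$, as a function of $n$, $q$ and $k$, for which $G(x)$ can look random. Barak, Brakerski, Komargodski and Kothari [4] studied this problem and gave a polynomial-time attack at
$$m=\tilde O\bigl(q^kn^{\lceil k/2\rceil}\bigr).\tag{1.1}$$
For $k=2$ and a single predicate shared by all outputs, Lombardi and Vaikuntanathan [18] reached $\tilde O(qn)$.

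For bounded $q$, the tradeoff between $m$ and the running time is given by semirandom refutation [1, 9, 12]. Korten, Pitassi and Impagliazzo [15] and Guruswami, Lyu and Yuan [10] extended this theory to large alphabets by a reduction to XOR constraints. The reduction leads to an attack at level $\ell$ when
$$m\ \ge\ q^{O(k)}\,\ell\,(n/\ell)^{k/2}\log n .\tag{1.2}$$
It splits each predicate into many monomials and treats them separately, which loses a large power of $q$.

### 1.2 Main contributions

We identify the threshold at level $\ell$ as
$$M(\ell)=\ell\cdot\min\Bigl\{\frac{qn}{\ell},\ \Bigl(\frac n\ell\Bigr)^2\Bigr\}^{k/2},\tag{1.3}$$
in the following sense.

First, for even $k$ and all $q$ and $\ell$, every generator with $CM(\ell)\log(qn)$ outputs can be broken in time $(qn)^{O(\ell)}$. The spectral part of this attack allows adaptive queries and limited independence. It therefore also sharpens the dependence on the word size in the cell-probe lower bound of [15], from $2^{O(w)}$ to $2^w$.

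Second, we prove the same statement for odd $k$ when $q^k\log^2(qn)\le n/\ell$. For $k=3$ and any $q$, our polynomial-time attack needs
$$\tilde O\bigl((qn)^{3/2}+q^3n\bigr)$$
outputs. In comparison, (1.1) gives $q^3n^2$ and (1.2) gives $q^{O(1)}n^{3/2}$.

Third, for every $k$ and every even $q$, we show that polynomials of degree $\ell$ cannot detect a natural random generator with $o(M(\ell))$ outputs.

For odd $k$, one range remains unresolved. When $q<n/\ell<q^k\log^2(qn)$, our upper bound does not match (1.3).

### 1.3 Related work

One case of our results is already implicit in the literature. Awasthi, Charikar, Lai and Risteski [3] gave an efficient algorithm for online local learning on pairs, with regret $O(\sqrt{qnm})$ over $m$ rounds. Run with the payoffs $b_ef_e$, it earns zero in expectation when $b$ is uniform, and at least $m-O(\sqrt{qnm})$ when $b=G(x)$. This breaks 2-block-local generators at $m=O(qn)$. Grouping the blocks gives $O((qn)^{k/2})$ for every even $k$. We therefore claim no novelty for polynomial-time distinguishing at even locality. That argument gives no tradeoff with running time, and for odd $k$ it needs $(qn)^{(k+1)/2}$ outputs.

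The tradeoff for random Boolean constraints is due to Raghavendra, Rao and Schramm [20]. Schmidhuber and Hastings [21] obtained a sharp version for random XOR. Kocurek and Manohar [14] track the field size for semirandom linear equations, and Chan, d'Orsi and Xu [6] treat random constraints over non-Boolean domains. Our predicates have no algebraic structure, and our hypergraph is arbitrary.

Several ingredients of the proofs are borrowed.

- Our matrices are tensor-power versions of the Kikuchi matrices of Wein, El Alaoui and Moore [24] and Hastings [11]. Many copies of one superposition are used in a similar way by Kerenidis and de Wolf [13].
- Hsieh, Kothari and Mohanty [12] reweight a Kikuchi matrix by its degrees. We use a matrix-valued weight.
- The Cauchy–Schwarz step for odd arity follows [7, 2], and the removal of large overlaps follows [1, 9].
- We decouple a Gram form without its diagonal by splitting the index set, as Välimaa and Leskelä [23] do for sparse tensors.

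### 1.4 Organization

Section 2 defines the generators and tests. Section 3 describes the algorithms and states the results. Section 4 discusses their limitations, and Section 5 contains the proofs. Appendix A states the three standard inequalities that we use.

## 2 Block-local generators

### 2.1 Notation

Throughout, $k\ge2$ is fixed, $q\ge2$, and $\ell$ is an integer with $k\le\ell\le n$. We write
$$N=qn,\qquad \Lambda=\log N,\qquad \rho=N/\ell,$$
so that $\Lambda\ge1$ and $\rho\ge2$. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $k$. The identity matrix is $\mathrm{Id}$, and $\preceq$ is the positive semidefinite order.

Let $T\in V_1\otimes\dots\otimes V_r$ be a tensor over Euclidean spaces, and let $y=(y_1,\dots,y_r)$ with $y_j\in V_j$. For $S\subset[r]$, we denote by $T[y;S]$ the tensor obtained by contracting mode $j$ with $y_j$ for every $j\notin S$. The scalar $T[y;\emptyset]$ is written $T(y)$.

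A seed $x$ is encoded by the vector $\chi(x)\in\mathbb R^{[n]\times[q]}$ with entries $\chi(x)_{(i,a)}=\mathbb 1\{x_i=a\}$. Note that $\|\chi(x)\|^2=n$.

### 2.2 Generators and tests

A generator is given by its position tuples and the truth tables of its predicates. By adding dummy arguments, we may assume that each output reads exactly $k$ distinct positions. An *adaptive* generator instead computes each output by a $q$-ary decision tree of depth $k$. Generators are nonadaptive unless stated otherwise.

A *test* receives $G$ and a string $b\in\{\pm1\}^m$, and may *flag* $b$. We say that a test

- *distinguishes* $G$ if it flags a uniform $b$ with probability at most $1/N$, and flags $G(x)$ with probability at least $1-1/N$ for a uniform seed $x$;
- *refutes* $G$ if, in addition, it flags $G(x)$ for every $x$.

All our tests are deterministic. Running times omit a factor polynomial in $m$ and treat eigenvalue computations as exact.

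### 2.3 A random generator

Let $q$ be even. A predicate $f\colon[q]^k\to\{\pm1\}$ is *balanced* if its sum over any one argument vanishes whenever the other arguments are fixed. Such predicates exist: take a product of $k$ balanced functions of one symbol.

Fix disjoint sets $Q_1,\dots,Q_k\subset[n]$ of size $\lfloor n/k\rfloor$. The *random balanced generator* chooses each position $i_j(e)$ uniformly from $Q_j$ and each $f_e$ uniformly among the balanced predicates. All choices are independent.

## 3 Main results

### 3.1 Algorithm

Our attacks are built from one spectral subroutine, the *lifted test*. It is specified by

- tensors $T_e\in V_1\otimes\dots\otimes V_r$ indexed by a set $E$,
- a partition of the modes into two sides $L$ and $R$,
- weights $\nu_1,\dots,\nu_r>0$ and a number $\sigma>0$.

Call $y$ *normalized* if $\|y_j\|^2=\nu_j$ for all $j$. For such $y$, put
$$v_L(y)=\sum_{S\subset L}\ \prod_{j\in S}\frac{\nu_j}{\ell}\ \sum_{e\in E}\|T_e[y;S]\|_F^2 .\tag{3.1}$$
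Define $v_R(y)$ in the same way, and let $v(y)=\max\{v_L(y),v_R(y)\}$.

**Proposition 3.1 (Lifted test).** *Suppose that $r\le2k$ and $\dim V_j\le N^{3k}$ for all $j$. Let $C_0=21k$. There is a test on strings $b\in\{\pm1\}^E$, running in time $N^{O(\ell)}$, with the following properties.*

1. *If $b$ is uniform, or $D$-wise independent with $D\ge14k^2\ell\Lambda$, then $b$ is flagged with probability at most $N^{-k-3}$.*
2. *If $b$ is not flagged, then every normalized $y$ with $v(y)\le\sigma^2$ satisfies*
$$\Bigl|\sum_{e\in E}b_eT_e(y)\Bigr|\le C_0\,\sigma\sqrt{\ell\Lambda}.$$

The proposition needs no bound on the operator norms of the tensors. It uses only Frobenius norms of partial contractions with the vectors of interest. A whole truth table can therefore be used as one tensor.

For even $k$, one lifted test suffices. For odd $k=2h+1$, we number the arguments of a predicate $0,1,\dots,2h$ and call argument $0$ the *pivot*. Put $I=\{1,\dots,h\}$ and $J=\{h+1,\dots,2h\}$. A set $S$ is *admissible* if $S\subset I$ or $S\subset J$.

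An *$S$-cell* is a maximal set of outputs that read the same positions in the arguments $\{0\}\cup S$. For $1\le s\le h$, define the capacity
$$\mu_s=\bigl\lceil C_1\Lambda\,q^{s+1}\rho^{h-s}\bigr\rceil,\qquad C_1=2^{h+2}C_0^2 .\tag{3.2}$$
The three kinds of lifted tests in the following algorithm are specified in Section 5.3.

**Algorithm 1 (Odd locality).**

1. While some $S$-cell, with $S$ admissible and nonempty, contains at least $\mu_{|S|}$ remaining outputs, remove $\mu_{|S|}$ of them. Call the removed set an *$S$-bundle*.
2. If for some $S$ the $S$-bundles contain at least $m/2^{h+2}$ outputs in total, return the answer of the *bundle test* for $S$.
3. Otherwise, partition the remaining outputs into at most $2n$ *groups*. Each group has a common pivot position and size at most $d=\lceil m/n\rceil$.
4. Label the remaining outputs by distinct nonzero vectors $w_e\in\mathbb F_2^{r}$, with $2^r\le2m$. Each $\theta\in\mathbb F_2^r$ defines a *split* into $E_1=\{e:\langle\theta,w_e\rangle=1\}$ and $E_0=\{e:\langle\theta,w_e\rangle=0\}$.
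5. For every split, run the *cell tests* on $b|_{E_0}$ and the *Gram test* on $b|_{E_1}$. Flag $b$ if any of these tests does.

### 3.2 Attacks

**Theorem 3.2 (Even locality).** *Let $k$ be even and $0<\varepsilon\le1$. Let $G$ be a possibly adaptive $k$-block-local generator with*
$$m\ge C\varepsilon^{-2}\,\ell\rho^{k/2}\Lambda .$$
*There is a test, running in time $N^{O(\ell)}$, that flags every $b$ with $\max_x|\langle b,G(x)\rangle|\ge\varepsilon m$. It flags a uniform string with probability at most $1/N$. The same probability bound holds for $D$-wise independent strings with $D\ge14k^2\ell\Lambda$.*

**Theorem 3.3 (Odd locality).** *Let $k\ge3$ be odd, and let $G$ be a $k$-block-local generator.*

1. *$G$ can be distinguished in time $N^{O(\ell)}$ if*
$$m\ge C\Bigl(\ell\rho^{k/2}\Lambda+q^{(k+1)/2}\,\ell\rho^{(k-1)/2}\Lambda^2\Bigr).$$
2. *$G$ can be refuted in time $N^{O(\ell)}$ if the same inequality holds with its first term multiplied by $\sqrt q$.*

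For very large alphabets, exhaustive search on a few blocks does better.

**Proposition 3.4.** *Every $k$-block-local generator with $m\ge C\ell(n/\ell)^k\Lambda$ can be refuted in time $N^{O(\ell)}$.*

Theorem 3.2 has the following consequence for static data structures. The corresponding bound in [15, 10] has $2^{-O(w)}$ in place of $2^{-w}$.

**Corollary 3.5 (Cell probes).** *Let $k$ be even, and let $\mathcal D\subset\{\pm1\}^m$ contain the support of a $D$-wise independent distribution. Suppose that a data structure stores any string of $\mathcal D$ in $n$ cells of $w$ bits, and recovers any one bit with $k$ adaptive probes. If $k\le\ell\le n$ and $D\ge14k^2\ell\log(2^wn)$, then*
$$n\ \ge\ c\,2^{-w}\,\ell^{1-2/k}\Bigl(\frac m{\log(2^wn)}\Bigr)^{2/k}.$$

### 3.3 The threshold

Let $G$ be the random balanced generator. Under the law $\mathbb P$, we observe $(G,G(x))$ with $x$ uniform. Under $\mathbb Q$, we observe $(G,b)$ with $b$ uniform and independent of $G$.

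**Theorem 3.6 (Low-degree lower bound).** *Let $q$ be even and $0<\eta\le1/2$, and suppose that $m\le c\,\eta\,M(\ell)$. Let $p$ be a polynomial of degree at most $\ell$ in $b$, whose coefficients are arbitrary functions of $G$. Then*
$$|\mathbb E_{\mathbb P}\,p-\mathbb E_{\mathbb Q}\,p|\le\sqrt{2\eta\operatorname{Var}_{\mathbb Q}p}.$$

**Corollary 3.7 (Stretch threshold).** *Assume that $k$ is even, or that $q^k\Lambda^2\le n/\ell$, or that $q\ge n/\ell$. Then every $k$-block-local generator with $m\ge CM(\ell)\Lambda$ can be distinguished in time $N^{O(\ell)}$. If $q$ is even, this condition on $m$ is within a factor $O(\Lambda)$ of the lower bound in Theorem 3.6.*

## 4 Discussion

### 4.1 Meaning of the lower bound

Polynomials of degree $\ell$ are a standard proxy for algorithms that run in time $\exp(\tilde O(\ell))$; see [16]. Multiplying $\ell$ by a polylogarithmic factor changes $M(\ell)$ by a polylogarithmic factor, so the upper and lower bounds agree on this scale.

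Theorem 3.6 is nevertheless a statement about a restricted class of tests. It does not prove that the generator is secure. In particular, it does not exclude algebraic attacks.

### 4.2 Remaining gaps at odd locality

The second term in Theorem 3.3 comes from cells of intermediate size. A cell can be attacked as a single large symbol only when it contains more outputs than that symbol has values. Below this size, the predicates in a cell may still be strongly aligned, and we bound their alignment by the size of the cell. We do not know whether the second term can be removed.

The factor $\sqrt q$ in Theorem 3.3(2) has a different source. Our whitening matrices are computed from a uniform seed. They control almost every seed by Lemma 5.3, but for exceptional seeds we use only a trace bound. We do not know whether refutation is possible without this factor.

## 5 Proofs

Section 5.1 constructs the lifted test. Sections 5.2 and 5.3 apply it to even and odd locality. Section 5.4 treats exhaustive search, and Section 5.5 proves the lower bound.

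### 5.1 The lifted test

We first turn the tensors into matrices whose second moments on product vectors are controlled by (3.1).

**Lemma 5.1.** *There are matrices $M_e$, with at most $N^{6k^2\ell}$ rows and columns and computable in time $N^{O(\ell)}$, with the following property. For every normalized $y$, there are unit vectors $\phi,\psi$ such that*
$$\phi^\top M_e\psi=T_e(y)\ \text{ for all }e,\qquad \sum_e\|M_e\psi\|^2\le v_L(y),\qquad \sum_e\|M_e^\top\phi\|^2\le v_R(y).$$

*Proof.* Replace $y_j$ by $y_j/\sqrt{\nu_j}$ and $T_e$ by $T_e\prod_j\sqrt{\nu_j}$. This preserves $T_e(y)$, $v_L$ and $v_R$, so we may assume that all $\nu_j=1$. Define
$$\mathcal H_{\rm in}=\bigotimes_{j\in L}V_j^{\otimes(\ell-1)}\otimes\bigotimes_{j\in R}V_j^{\otimes\ell},\qquad \mathcal H_{\rm out}=\bigotimes_{j\in L}V_j^{\otimes\ell}\otimes\bigotimes_{j\in R}V_j^{\otimes(\ell-1)}.$$

View $T_e$ as a map from $\bigotimes_{j\in R}V_j$ to $\bigotimes_{j\in L}V_j$. For $t\in[\ell]^r$, define $M_{e,t}\colon\mathcal H_{\rm in}\to\mathcal H_{\rm out}$ as follows. Remove the $t_j$-th copy of $V_j$ for each $j\in R$, and apply $T_e$ to the removed factors. Insert the resulting factor $V_j$ at place $t_j$ for each $j\in L$. Leave all other factors unchanged and in order. Set
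$$M_e=\ell^{-r}\sum_tM_{e,t}.$$

Let $\psi\in\mathcal H_{\rm in}$ and $\phi\in\mathcal H_{\rm out}$ be the product vectors that have $y_j$ in every copy of $V_j$. Then $M_{e,t}\psi$ is obtained from $\phi$ by replacing the factors at places $(t_j)_{j\in L}$ with the tensor $T_e[y;L]$. Hence $\phi^\top M_{e,t}\psi=T_e(y)$.

Given $t$ and $t'$, let $S=\{j\in L:t_j=t_j'\}$. Consider the inner product of $M_{e,t}\psi$ and $M_{e,t'}\psi$. The two copies of $T_e[y;L]$ are contracted with each other in the modes of $S$. In every other mode $j\in L$, each copy is contracted with $y_j$. Thus
$$\langle M_{e,t}\psi,M_{e,t'}\psi\rangle=\|T_e[y;S]\|_F^2 .$$
A given $S$ arises for at most a fraction $\ell^{-|S|}$ of the pairs $(t,t')$. Averaging over $t,t'$ and summing over $e$ gives the bound by $v_L(y)$. The bound by $v_R(y)$ is symmetric. ∎

*Proof of Proposition 3.1.* Define
$$A_L=\mathrm{Id}+\sigma^{-2}\sum_eM_eM_e^\top,\qquad A_R=\mathrm{Id}+\sigma^{-2}\sum_eM_e^\top M_e,\qquad X_e=A_L^{-1/2}M_eA_R^{-1/2}.$$
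Let $X=\sum_eb_eX_e$ and $p=\lceil6k^2\ell\Lambda\rceil$. The test flags $b$ if $\|X\|>\tau$, where $\tau=\mathrm e\,\sigma\sqrt{2p}$. Since $2p\le14k^2\ell\Lambda$, we have $2\tau\le C_0\sigma\sqrt{\ell\Lambda}$.

Because $A_R^{-1}\preceq\mathrm{Id}$,
$$\sum_eX_eX_e^\top\preceq A_L^{-1/2}\Bigl(\sum_eM_eM_e^\top\Bigr)A_L^{-1/2}\preceq\sigma^2\,\mathrm{Id}.$$
Likewise $\sum_eX_e^\top X_e\preceq\sigma^2\,\mathrm{Id}$. Apply Lemma A.1 to the symmetric dilations $\left(\begin{smallmatrix}0&X_e\\X_e^\top&0\end{smallmatrix}\right)$. Markov's inequality then gives
$$\Pr(\|X\|>\tau)\le2N^{6k^2\ell}\,\mathrm e^{-2p}\le N^{-k-3}.$$
The trace in Lemma A.1 is a polynomial of degree $2p$ in $b$, so $2p$-wise independence suffices. This proves (1).

If $v(y)\le\sigma^2$, the vectors of Lemma 5.1 satisfy $\phi^\top A_L\phi\le2$ and $\psi^\top A_R\psi\le2$. Therefore
$$\Bigl|\sum_eb_eT_e(y)\Bigr|=\bigl|(A_L^{1/2}\phi)^\top X\,(A_R^{1/2}\psi)\bigr|\le2\|X\|,$$
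which proves (2). ∎

### 5.2 Even locality

*Proof of Theorem 3.2.* Write each output as a complete decision tree of depth $k$. A leaf corresponds to answers $a_1,\dots,a_k$ at positions $i_1,\dots,i_k$. Put its label in the entry $((i_1,a_1),\dots,(i_k,a_k))$ of a tensor $T_e\in(\mathbb R^N)^{\otimes k}$, and set all other entries to zero. If $y_j=\chi(x)$ for every $j$, then $T_e(y)=G_e(x)$.

A leaf contributes to $T_e[y;S]$ only if $a_j=x_{i_j}$ for all $j\notin S$. Such a leaf is determined by $(a_j)_{j\in S}$. Hence $\|T_e[y;S]\|_F^2\le q^{|S|}$.

Take $\nu_j=n$ and two sides of size $k/2$. Then
$$v(y)\le m(1+\rho)^{k/2}\le m(2\rho)^{k/2}=:\sigma^2$$
for every seed. If $C>2^{k/2}C_0^2$, then $C_0\sigma\sqrt{\ell\Lambda}<\varepsilon m$. Proposition 3.1 completes the proof. ∎

*Proof of Corollary 3.5.* The query algorithm is an adaptive generator with $q=2^w$ whose range contains $\mathcal D$. If $m\ge C\ell\rho^{k/2}\Lambda$, the test of Theorem 3.2 with $\varepsilon=1$ flags every string of $\mathcal D$. This contradicts its probability bound. Hence $m<C\ell\rho^{k/2}\Lambda$, and rearranging gives the claim. ∎

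### 5.3 Odd locality

Write $k=2h+1$. To prove both parts of Theorem 3.3 together, let $\kappa=8$ for part (1) and $\kappa=q$ for part (2). After adjusting $C$ and discarding outputs, we may assume that
$$m=\Bigl\lceil C\bigl(\sqrt\kappa\,\ell\rho^{k/2}\Lambda+q^{h+1}\ell\rho^h\Lambda^2\bigr)\Bigr\rceil .\tag{5.1}$$
The constant $C$ will be chosen sufficiently large in terms of $k$.

Since $m\ge CN\Lambda$, a uniform string lies in the range of $G$ with probability at most $q^n2^{-m}\le1/N$. For bounded $N$, exhaustive search therefore proves the theorem. We may thus assume that $N$ is large in terms of $k$ and $C$. In particular $m\le N^{k+1}$, and every mode used below has dimension at most $N^{3k}$.

#### 5.3.1 Bundles

**Lemma 5.2.** *If the $S$-bundles contain $m'\ge m/2^{h+2}$ outputs, then one lifted test refutes $G$.*

*Proof.* By symmetry, assume $S\subset I$, and put $s=|S|$. Merge the arguments $\{0\}\cup S$ into one mode $\star$, indexed by pairs consisting of an $S$-bundle and an element of $[q]^{s+1}$. Let $y_\star$ indicate, for each bundle, the symbols of $x$ at its $s+1$ common positions. Then $\nu_\star=m'/\mu_s$. Every other mode carries $\chi(x)$ and has weight $n$.

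For an output $e$ in an $S$-bundle, let $T_e$ be the truth table of $f_e$, placed at its bundle and its other positions. Then $T_e(y)=G_e(x)$. Take $L=\{\star\}\cup(I\setminus S)$ and $R=J$. Counting nonzero entries gives
$$v_L(y)=m'\Bigl(1+\frac{m'q^{s+1}}{\mu_s\ell}\Bigr)(1+\rho)^{h-s},\qquad v_R(y)=m'(1+\rho)^h .$$
Both are at most
$$\sigma^2:=m'(2\rho)^h+\frac{2^h\,m'^2\,q^{s+1}\rho^{h-s}}{\mu_s\ell}.$$

The *bundle test* is the lifted test with these data. By (5.1) and (3.2),
$$C_0^2\ell\Lambda\sigma^2\le\tfrac12m'^2+\tfrac14m'^2<m'^2 .$$
If $b=G(x)$, then $\sum_eb_eT_e(y)=m'$, so $b$ is flagged. ∎

There are fewer than $2^{h+1}$ admissible sets. If the algorithm does not stop at step 2, then at least $m/2$ outputs remain. From now on we consider only these outputs. Each nonempty admissible $S$ now has fewer than $\mu_{|S|}$ outputs in every $S$-cell.

Cutting the outputs at each pivot position into pieces of size $d$, with at most one smaller piece, produces at most $n+m/d\le2n$ groups. This justifies step 3. We write $\gamma(e)$ for the group containing $e$.

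#### 5.3.2 Whitening

Let $F_e\in\mathbb R^q\otimes(\mathbb R^N)^{\otimes2h}$ be the truth table of $f_e$. Its pivot mode records only the symbol, and its other modes record both position and symbol.

For admissible $S$, contract $F_e$ with $\chi(x)$ in the modes outside $\{0\}\cup S$. Regard the result as a $q\times N^{|S|}$ matrix $F_e^S(x)$. It has $q^{|S|}$ columns with entries $\pm1$, and its other columns vanish. Put
$$\varphi_e(x)=F_e^\emptyset(x)\in\{\pm1\}^q,\qquad P_e^S(x)=q^{-|S|}F_e^S(x)F_e^S(x)^\top .$$
The matrix $P_e^S(x)$ is positive semidefinite with unit diagonal, so its norm is at most $q$. It depends only on the symbols at the nonpivot positions of $e$.

The positions of an output are distinct. Hence the expectation of $P_e^S(x)$ over a uniform seed equals $\Sigma_e:=\mathbb E\,\varphi_e\varphi_e^\top$ for every $S$. For each group $\gamma$, define
$$W_\gamma=\mathrm{Id}+\frac1d\sum_{e\in\gamma}\Sigma_e .$$
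Then $W_\gamma\succeq\mathrm{Id}$, and the diagonal entries of $W_\gamma$ are at most $2$.

Call a seed *regular* if
$$\sum_{e\in\gamma}P_e^S(x)\preceq\kappa d\,W_\gamma\qquad\text{for all groups }\gamma\text{ and all admissible }S.\tag{5.2}$$

**Lemma 5.3.** *If $\kappa=q$, every seed is regular. If $\kappa=8$, a uniform seed is regular with probability at least $1-1/N$.*

*Proof.* The first claim follows from $P_e^S\preceq q\,\mathrm{Id}$.

For the second, join two outputs of a group if they share a nonpivot position. An output has $2h$ such positions. Another output can read each of them in any of $2h$ arguments, and each choice allows fewer than $\mu_1$ outputs. The graph therefore has maximum degree less than $\xi:=4h^2\mu_1$, and can be properly colored with $\xi$ colors. Within one color class $K$, the matrices $P_e^S(x)$ are independent.

Let $t=(k+4)\Lambda$ and $Z=\sum_{e\in K}\Sigma_e+tq\,\mathrm{Id}$. The matrices $Z^{-1/2}P_e^SZ^{-1/2}$ have norm at most $1/t$, and their expectations sum to at most $\mathrm{Id}$. By Lemma A.2,
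$$\sum_{e\in K}P_e^S\preceq8Z$$
except with probability $q\mathrm e^{-t}$. There are at most $m$ nonempty classes over all groups and at most $2^{h+1}$ sets $S$. The total failure probability is at most $2^{h+1}mqN^{-k-4}\le1/N$.

Outside this event, summing over the classes of a group gives
$$\sum_{e\in\gamma}P_e^S\preceq8\Bigl(\sum_{e\in\gamma}\Sigma_e+\xi tq\,\mathrm{Id}\Bigr).$$
Now $\xi tq\lesssim\Lambda^2q^3\rho^{h-1}$. On the other hand, (5.1) and $\ell\rho=qn$ give $d\ge C\Lambda^2q^{h+2}\rho^{h-1}$. Thus $\xi tq\le d$ for large $C$, and (5.2) follows. ∎

#### 5.3.3 Cell tests

Fix a split $(E_0,E_1)$. For admissible $S$, define
$$H_\gamma^S(x)=\sum_{e\in\gamma\cap E_0}b_eF_e^S(x).$$
Outputs in the same cell can reinforce one another in this sum. The cell tests rule out excessive reinforcement.

**Lemma 5.4.** *Let $S$ be admissible with $s=|S|\ge1$. There is a lifted test on $b|_{E_0}$ such that, if it does not flag, then every seed satisfies*
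$$\sum_\gamma\|H_\gamma^S(x)\|_F^2\le2^{h+1}C_0^2\,\Lambda\,m\,q^{s+1}\rho^{h-s}.\tag{5.3}$$

*Proof.* Assume $S\subset I$. Introduce a mode $\star$ of weight $1$, whose vectors are collections $z=(z_\gamma)$ of $q\times N^s$ matrices. For $e\in E_0$, let $T_e$ be the tensor that contracts $z_{\gamma(e)}$ with the modes $\{0\}\cup S$ of $F_e$. Its other modes are $I\setminus S$ and $J$, each of weight $n$.

Let $y$ consist of a unit vector $z$ and copies of $\chi(x)$. Then
$$\sum_{e\in E_0}b_eT_e(y)=\sum_\gamma\langle z_\gamma,H_\gamma^S(x)\rangle .\tag{5.4}$$
Take $L=\{\star\}\cup(I\setminus S)$ and $R=J$.

Let $z^{(e)}$ be the block of $z_{\gamma(e)}$ belonging to the positions of $e$ in $S$. It has $q^{s+1}$ entries. Two such blocks are equal or disjoint, and each is used by fewer than $\mu_s$ outputs. Hence $\sum_e\|z^{(e)}\|^2\le\mu_s$.

For a set $U$ of modes other than $\star$, Cauchy–Schwarz and a count of entries give
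$$\|T_e[y;U]\|_F^2\le q^{|U|+s+1}\|z^{(e)}\|^2,\qquad \|T_e[y;U\cup\{\star\}]\|_F^2=q^{|U|+s+1}.$$
Substituting in (3.1), we find
$$v(y)\le\mu_sq^{s+1}(1+\rho)^h+\frac m\ell\,q^{s+1}(1+\rho)^{h-s}.$$

By (3.2) and the second term of (5.1), we have $\mu_s\rho^h\le m\rho^{h-s}/\ell$. Therefore
$$v(y)\le\sigma_s^2:=2^{h+1}\,m\,q^{s+1}\rho^{h-s}/\ell$$
for all $z$ and $x$. The *cell test* is the lifted test with these data. If it does not flag, then (5.4) is at most $C_0\sigma_s\sqrt{\ell\Lambda}$ for every unit $z$. Maximizing over $z$ and squaring gives (5.3). ∎

#### 5.3.4 The Gram test

For $a\in[q]$, let $F_{e,a}$ be the slice of $F_e$ at pivot symbol $a$. For $e\in E_1$ and $\gamma=\gamma(e)$, define a tensor with $4h$ modes by
$$T_e=\sum_{e'\in\gamma\cap E_0}b_{e'}\sum_{a,a'\in[q]}(W_\gamma^{-1})_{aa'}\,F_{e,a}\otimes F_{e',a'} .\tag{5.5}$$
These tensors depend on $b$ only through $b|_{E_0}$.

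The side $L$ consists of the $I$-modes of both factors, and $R$ consists of the $J$-modes of both factors. All weights equal $n$. The *Gram test* is the lifted test with these data and
$$\sigma^2=(2\rho)^h\,\kappa dm\,\bigl(\kappa d+C_2\Lambda q\rho^h\bigr),\qquad C_2=2^{2h+1}C_0^2 .\tag{5.6}$$
Below, $y$ consists of $4h$ copies of $\chi(x)$.

**Lemma 5.5.** *If $x$ is regular and no cell test for this split flags $b$, then $v(y)\le\sigma^2$.*

*Proof.* We bound $v_L$, as $v_R$ is symmetric. A subset of $L$ is a pair of sets $S,S'\subset I$, one for each factor. The corresponding partial contraction of $T_e$ is the matrix $(F_e^S)^\top W_\gamma^{-1}H_\gamma^{S'}$. Its squared Frobenius norm is
$$q^{|S|}\operatorname{tr}\bigl((H_\gamma^{S'})^\top W_\gamma^{-1}P_e^SW_\gamma^{-1}H_\gamma^{S'}\bigr).$$
Put $Y_{S'}=\sum_\gamma\|W_\gamma^{-1/2}H_\gamma^{S'}\|_F^2$. Summing over $e$ and using (5.2), we obtain
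$$v_L(y)\le(1+\rho)^h\,\kappa d\sum_{S'\subset I}(n/\ell)^{|S'|}\,Y_{S'} .\tag{5.7}$$

Consider $S'=\emptyset$. By (5.2), the matrix with columns $W_\gamma^{-1/2}\varphi_e$, $e\in\gamma$, has squared norm at most $\kappa d$. Applying it to the vector of signs on $\gamma\cap E_0$ gives $\|W_\gamma^{-1/2}H_\gamma^\emptyset\|^2\le\kappa d|\gamma|$. Hence $Y_\emptyset\le\kappa dm$.

For $s=|S'|\ge1$, we use $W_\gamma\succeq\mathrm{Id}$ and (5.3). Since $qn/\ell=\rho$,
$$(n/\ell)^sY_{S'}\le2^{h+1}C_0^2\,\Lambda\,m\,q\,\rho^h .$$
There are fewer than $2^h$ such sets. Substituting in (5.7) proves the lemma. ∎

**Lemma 5.6.** *If $b=G(x)$, then some split satisfies*
$$\sum_{e\in E_1}b_eT_e(y)\ge\frac{m^2}{128\,n}.$$

*Proof.* Put $g_\gamma=\sum_{e\in\gamma}b_e\varphi_e(x)$. Let $a$ be the symbol of $x$ at the pivot position of $\gamma$. Coordinate $a$ of $\varphi_e(x)$ equals $b_e$, so coordinate $a$ of $g_\gamma$ equals $|\gamma|$. By Cauchy–Schwarz,
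$$|\gamma|^2\le(W_\gamma)_{aa}\;g_\gamma^\top W_\gamma^{-1}g_\gamma\le2\,g_\gamma^\top W_\gamma^{-1}g_\gamma .$$
At least $m/2$ outputs lie in at most $2n$ groups. Hence
$$\sum_\gamma g_\gamma^\top W_\gamma^{-1}g_\gamma\ge\frac{m^2}{16n}.$$

Each diagonal term $\varphi_e^\top W_\gamma^{-1}\varphi_e$ is at most $q$. Since $m\ge32qn$, deleting these terms leaves
$$\sum_\gamma\ \sum_{\substack{e,e'\in\gamma\\e\ne e'}}b_eb_{e'}\,\varphi_e^\top W_\gamma^{-1}\varphi_{e'}\ge\frac{m^2}{32n}.\tag{5.8}$$

By (5.5), the sum $\sum_{e\in E_1}b_eT_e(y)$ consists of the terms of (5.8) with $e\in E_1$ and $e'\in E_0$. For uniform $\theta$, each ordered pair has this property with probability $1/4$. The average over splits is therefore at least $m^2/(128n)$. ∎

#### 5.3.5 Conclusion

*Proof of Theorem 3.3.* If Algorithm 1 stops at step 2, Lemma 5.2 applies. Otherwise it runs at most $2^{h+2}m\le N^{k+2}$ lifted tests, for a total time of $N^{O(\ell)}$.

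Suppose that $b$ is uniform. The cell tests have fixed tensors. The tensors of a Gram test are fixed after conditioning on $b|_{E_0}$, and $b|_{E_1}$ remains uniform. By Proposition 3.1 and a union bound, $b$ is flagged with probability at most $1/N$.

Now suppose that $b=G(x)$ with $x$ regular, and that no test flags $b$. Choose the split given by Lemma 5.6. Lemma 5.5 and Proposition 3.1 imply
$$\frac1{128^2}\le\frac{C_0^2\,\ell\Lambda\,\sigma^2}{(m^2/n)^2}.$$
We substitute (5.6) and use $d\le2m/n$ and $qn=\ell\rho$. This gives
$$\frac{C_0^2\,\ell\Lambda\,\sigma^2}{(m^2/n)^2}\ \lesssim\ \frac{\kappa^2\ell\rho^h\Lambda}{m}+\Bigl(\frac{\sqrt\kappa\,\ell\rho^{k/2}\Lambda}{m}\Bigr)^2 .$$
Since $\kappa^2\le64q^{h+1}$, both terms are $O(1/C)$ by (5.1). For large $C$, this is a contradiction.

Thus $G(x)$ is flagged for every regular seed. Lemma 5.3 now gives both parts of the theorem. ∎

### 5.4 Exhaustive search

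*Proof of Proposition 3.4.* A uniform $\ell$-subset of $[n]$ contains a given $k$-set with probability
$$\prod_{j=0}^{k-1}\frac{\ell-j}{n-j}\ge\Bigl(\frac{\ell}{kn}\Bigr)^k .$$
If $C\ge3k^k$, some $\ell$-subset therefore determines at least $3\ell\Lambda$ outputs. Find it by enumeration, and flag $b$ if one of its $q^\ell$ assignments matches $b$ on these outputs. Every $G(x)$ is flagged. A uniform string is flagged with probability at most $q^\ell2^{-3\ell\Lambda}\le1/N$. ∎

*Proof of Corollary 3.7.* If $q\ge n/\ell$, then $M(\ell)=\ell(n/\ell)^k$, and Proposition 3.4 applies. Otherwise $M(\ell)=\ell\rho^{k/2}$. For even $k$, use Theorem 3.2. For odd $k$, the assumption $q^k\Lambda^2\le n/\ell$ is equivalent to $q^{(k+1)/2}\Lambda\le\sqrt\rho$. The second term in Theorem 3.3(1) is then at most the first. ∎

### 5.5 Proof of Theorem 3.6

We first compute the covariance of a uniform balanced predicate $f$. Its distribution is invariant under relabeling the symbols in each argument separately. Hence $\mathbb Ef(a)f(a')$ depends only on the set $\Delta=\{j:a_j\ne a_j'\}$. Denote it by $\beta_\Delta$.

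We have $\beta_\emptyset=1$. For $j\notin\Delta$, summing over $a'_j$ gives $\beta_\Delta+(q-1)\beta_{\Delta\cup\{j\}}=0$. It follows that
$$\mathbb Ef(a)f(a')=\prod_{j=1}^k\omega(a_j,a'_j),\qquad \omega(a,a')=\begin{cases}1,&a=a',\\-1/(q-1),&a\ne a'.\end{cases}$$
For fixed seeds $x,x'$, averaging also over the positions gives
$$\mathbb E_G\,G_e(x)G_e(x')=\prod_{j=1}^kR_j,\qquad R_j=\frac1{|Q_j|}\sum_{i\in Q_j}\omega(x_i,x_i').\tag{5.9}$$

Write $p=\sum_{|U|\le\ell}p_U(G)\prod_{e\in U}b_e$, and put $g_U(G)=\mathbb E_x\prod_{e\in U}G_e(x)$. Then
$$\mathbb E_{\mathbb P}\,p-\mathbb E_{\mathbb Q}\,p=\sum_{U\ne\emptyset}\mathbb E_G\,p_Ug_U,\qquad \sum_{U\ne\emptyset}\mathbb E_G\,p_U^2\le\operatorname{Var}_{\mathbb Q}p .$$
By Cauchy–Schwarz, it suffices to prove that $\sum_{1\le|U|\le\ell}\mathbb E_G\,g_U^2\le2\eta$.

Let $x,x'$ be independent uniform seeds. The variables $R_1,\dots,R_k$ are then independent and identically distributed. The outputs are chosen independently, so for $|U|=t$, equation (5.9) gives
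$$\mathbb E_G\,g_U^2=\mathbb E_{x,x'}(R_1\cdots R_k)^t\le\bigl(\mathbb E|R_1|^t\bigr)^k .$$
The variable $R_1$ is an average of $\lfloor n/k\rfloor$ independent centered variables, each bounded by $1$ and with variance $1/(q-1)$. Lemma A.3 yields
$$\bigl(\mathbb E|R_1|^t\bigr)^{1/t}\lesssim\max\Bigl\{\sqrt{\frac t{qn}},\ \frac tn\Bigr\}=\Bigl(\frac t{M(t)}\Bigr)^{1/k}.$$

Since $k\ge2$, the function $M$ is nonincreasing. Using $\binom mt\le(\mathrm em/t)^t$, we obtain, for a constant $C_3$,
$$\sum_{1\le|U|\le\ell}\mathbb E_G\,g_U^2\le\sum_{t=1}^\ell\Bigl(\frac{C_3m}{M(t)}\Bigr)^t\le\sum_{t\ge1}\Bigl(\frac{C_3m}{M(\ell)}\Bigr)^t .$$
With $c=1/C_3$, the last sum is at most $\sum_{t\ge1}\eta^t\le2\eta$. ∎

## Appendix A. Preliminaries

**Lemma A.1** (Matrix Khintchine inequality [19]). *Let $A_e$ be real symmetric matrices and $b_e$ independent uniform signs. For every integer $p\ge1$,*
$$\mathbb E\operatorname{tr}\Bigl(\sum_eb_eA_e\Bigr)^{2p}\le(2p-1)^p\operatorname{tr}\Bigl(\sum_eA_e^2\Bigr)^p .$$

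**Lemma A.2** (Matrix Chernoff inequality [22]). *Let $Y_e$ be independent positive semidefinite $q\times q$ matrices with $\|Y_e\|\le1/t$, and let $\mu=\|\sum_e\mathbb EY_e\|$. For $u\ge\mathrm e\mu$,*
$$\Pr\Bigl(\Bigl\|\sum_eY_e\Bigr\|\ge u\Bigr)\le q\,(\mathrm e\mu/u)^{ut}.$$
*In particular, if $\mu\le1$ and $u=8$, the probability is at most $q\mathrm e^{-t}$.*

**Lemma A.3** (Bernstein moment bound [5, Chapter 2]). *Let $R$ be the average of $n'$ independent centered variables, each bounded by $1$ in absolute value and with variance at most $v$. For every $t\ge1$,*
$$(\mathbb E|R|^t)^{1/t}\le C\bigl(\sqrt{tv/n'}+t/n'\bigr),$$
*where $C$ is an absolute constant.*
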